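\documentclass[tightenlines,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dom}{\operatorname{dom}}
\begin{document}
\title{Non--linear Fractal Interpolating Functions with Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which families of overlapping intervals can carry a non--smooth fractal interpolating function. Such a function exists exactly when the maps onto the intervals have a finite nucleus. Otherwise every graph generated by a smooth non--singular system is itself smooth. For the $K^{\rm th}$--order scheme of Kobes and Letkeman on $N+1$ equally spaced nodes, with smooth non--singular maps, a nowhere differentiable function can occur if and only if $K$ divides $N$, and then only through the non--linear term.
\end{abstract}
\maketitle

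\section{Introduction}
A fractal interpolating function is specified by an iterated function system (IFS) that carries its graph into itself \cite{barn}. In the basic case, data $(t_i,x_i)$, $i=0,\ldots,N$, fix affine maps
\begin{equation}
W_n(t,x)=(a_nt+e_n,\ c_nt+d_nx+b_n),\qquad |d_n|<1,
\end{equation}
the $n^{\rm th}$ of which sends $[t_0,t_N]$ onto $[t_{n-1},t_n]$. These intervals meet only at their ends, which is why the attractor is a graph. Kobes and Letkeman \cite{kl} proposed the non--linear $K^{\rm th}$--order scheme
\begin{equation}
W_n(t,x)=\bigl(L_nt,\ P_n(t)+g_n(x)\bigr),\qquad n=K,\ldots,N.
\label{scheme}
\end{equation}
Here $P_n$ is a polynomial of degree at most $K$ fitted to the data, $g_n$ is chosen freely, and $L_n$ is the increasing affine map of $[t_0,t_N]$ onto the \emph{window} $[t_{n-K},t_n]$. For $K\ge2$ the windows overlap, and Ref.~\cite{kl} does not examine whether the attractor is still a graph. It need not be. With $g_n=0$ it is a union of Lagrange arcs, which is single--valued only if all the data lie on one polynomial of degree at most $K$.

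Later work has weakened the contraction hypothesis and computed dimensions, including those of non--linear attractors, for systems without overlaps \cite{ri,jr,lptx}. The closest result on overlaps is due to Chand and Tetenov \cite{ct}: if the attractor of an \emph{affine} system is a graph and the maps $L_n$ fail the weak separation property \cite{zerner}, then the graph is an arc of a parabola. Tetenov and Chelkanova \cite{tc} proved an analogue for planar self--affine arcs. Both results concern a finite--dimensional group of maps, and both give only a necessary condition for a fractal to occur.

In this paper we give a condition on the windows that is both necessary and sufficient, and we do so for non--linear maps. The condition is adapted from the notion of a contracting self--similar semigroup \cite{nek}. Its necessity extends the rigidity of Ref.~\cite{ct} to systems that lie in no finite--dimensional group. Its sufficiency extends the construction of Ref.~\cite{barn} to every admissible pattern of overlaps. We then apply the result to the scheme (\ref{scheme}).

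Section \ref{over} states the condition and the main theorem. Necessity is proved in Section \ref{rigid} and sufficiency in Section \ref{construct}. Section \ref{higher} treats the $K^{\rm th}$--order scheme, and Section \ref{end} records what remains open.

\section{Overlapping Interpolating Functions}
\label{over}
Let $I=[0,1]$, and consider finitely many maps
\begin{equation}
W_n(t,x)=\bigl(L_nt,\ F_n(t,x)\bigr),\qquad L_nt=a_nt+e_n,\quad 0<a_n<1,
\end{equation}
whose windows $L_nI$ lie in $I$ and cover it. An \emph{interpolating function} of the system is a continuous $f:I\to\mathbb R$ with
\begin{equation}
f(L_nt)=F_n(t,f(t))\qquad\text{for all $n$ and all }t\in I.
\label{fe}
\end{equation}
If the attractor is the graph of a function, that function is continuous, since its graph is compact, and it satisfies (\ref{fe}). Conversely, for a contractive IFS the graph of a solution of (\ref{fe}) is the attractor.

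For an integer $r\ge1$, call the system with its function $f$ \emph{$r$--regular} if the $F_n$ are $C^r$ near the graph, the $\partial_xF_n$ are H\"older continuous there (automatic for $r\ge2$), and
\begin{equation}
a_n^r<|\partial_xF_n(t,f(t))|<1\qquad(t\in I).
\label{reg}
\end{equation}
A $C^\infty$ system with $0<|\partial_xF_n|<1$ on the graph is $r$--regular for all large $r$.

Put $a=\min a_n$ and $\bar a=\max a_n$. Let $L_-$ and $L_+$ be maps of the system that fix $0$ and $1$. For a word $u=n_1\cdots n_k$, possibly empty, write $W_u=W_{n_1}\circ\cdots\circ W_{n_k}=(L_u,F_u)$, and let $a_u$ be the slope of $L_u$. We call $L_u$, or the interval $L_uI$, a \emph{tile}. For $0<\rho\le1$ it is a \emph{$\rho$--tile} if $a\rho<a_u\le\rho$. Every $t\in I$ has a coding, that is, an infinite word whose prefixes give tiles containing $t$. The shortest prefix of slope at most $\rho$ gives a $\rho$--tile at $t$.

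Let $\mathcal H$ be the set of compositions of the maps $L_n:I\to L_nI$ and $L_n^{-1}:L_nI\to I$ whose domain is a non--degenerate interval, together with the identity of $I$. A point lies in the domain of a composition exactly when it and all its successive images lie in $I$. A \emph{section} of $h\in\mathcal H$ is an element of $\mathcal H$ of the form
\begin{equation}
\sigma=L_u^{-1}hL_v,\qquad a\le\sigma'\le1/a .
\end{equation}
Sections are counted by their pairs $(u,v)$. Each $v$ admits finitely many $u$, and conversely.

We say that the windows have a \emph{finite nucleus} if there is a finite set $\mathcal S\subset\mathcal H$ that contains, for each $h\in\mathcal H$, all but finitely many sections of $h$. Taking $h$ to be the identity shows that this implies the weak separation property, which says that the identity is isolated among the affine maps $L_u^{-1}L_v$. Windows without overlaps have a finite nucleus, since all but finitely many sections of any $h$ then have the form $L_w^{\pm1}$ with $a_w\ge a$.

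\begin{theorem}
\label{main}
Fix the windows and an integer $r\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some $r$--regular system on these windows has an interpolating function that is not $C^r$.
\item[(ii)] The windows have a finite nucleus.
\end{enumerate}
Under (ii) one can take $F_n=a_n^\alpha x+P_n(t)$, with $P_n\in C^r$ and $r-1<\alpha<r$, and make the function pass through any given finite set of data. For $r=1$, every function as in (i) is nowhere differentiable.
\end{theorem}

\begin{corollary}
\label{smooth}
Suppose the windows have no finite nucleus, as happens when weak separation fails. If the $F_n$ are $C^\infty$ and $0<|\partial_xF_n|<1$ on the graph of an interpolating function $f$, then $f$ is $C^\infty$. If the $F_n$ are real analytic, so is $f$.
\end{corollary}

We first show that sections with short domains can be ignored. Compare Ref.~\cite{hhr}, where short overlaps of tiles are controlled under weak separation.

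\begin{lemma}
\label{short}
Suppose that for each $c>0$ there is a finite set $\mathcal R_c$ of affine maps with the following property. For each $h\in\mathcal H$, all but finitely many sections of $h$ with domain of length at least $c$ are restrictions of maps in $\mathcal R_c$. Then the windows have a finite nucleus. Moreover, each endpoint $e$ of a window has only finitely many distinct pullbacks $L_v^{-1}e\in I$.
\end{lemma}

\begin{proof}
We use a counting principle twice. Consider a finitely branching forest with finitely many roots. Each node has a label, each label has a size in $(0,1]$, and a child's label comes from its parent's by one of a fixed finite list of operations. Call a node \emph{growing} if every child has at least $1/\bar a$ times its size. Suppose that all but finitely many nodes either are growing or have their label in a finite set $S_0$. Then all but finitely many nodes have their label in a finite set depending only on $S_0$ and the list.

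To see this, follow a node back to its nearest ancestor that is a root, is an exception, or has its label in $S_0$. The children of such ancestors carry finitely many labels, and sizes grow geometrically from there on, so the number of generations is bounded. For an ancestor labelled in $S_0$, the bound depends only on $S_0$ and the list. The other ancestors account for finitely many nodes.

Choose $c_0>0$ so small that a window meeting $[0,c_0]$ contains that interval, and likewise for $[1-c_0,1]$.

\emph{Endpoints.} Let $e$ be the left endpoint of $\dom h$. Then $h_1e=0$ for some initial part $h_1$ of the composition $h$. Take as nodes the words $v$ with $y=L_v^{-1}e\in[0,1)$, with label $y$ and size $1-y$. The parent is obtained by deleting the last letter. If $y>1-c_0$, the node is growing. If $y\le1-c_0$ and $v$ is long, choose $k$ so that $\sigma=L_-^{-k}h_1L_v$ has slope in $(a,1]$. This section is defined on $[y,1]$ and sends $y$ to $0$. So, with finitely many exceptions, $y\in\{\sigma^{-1}0:\sigma\in\mathcal R_{c_0}\}$.

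The principle applies, and right endpoints are treated symmetrically. We obtain a finite set $Z\supset\{0,1\}$, independent of $h$, such that $L_v^{-1}e\in Z$ for all but finitely many tiles $L_v$ containing an endpoint $e$ of $\dom h$. The case $h=L_n^{-1}$ gives the last assertion of the lemma.

\emph{Sections.} Now take as nodes the sections $\sigma=L_u^{-1}hL_v$, with label $\sigma$ and size $|J|\,|\sigma J|$, where $J=\dom\sigma$. The parent is obtained by deleting the last letter of $u$ if $\sigma'\ge1$, and of $v$ otherwise. It is again a section, and children have the form $L_n^{-1}\sigma$ or $\sigma L_n$.

Apply the first step to $h$ and $h^{-1}$. With finitely many exceptions, each endpoint $y$ of $J$ satisfies
\[
y\in\{0,1\},\qquad\text{or}\quad\sigma y\in\{0,1\},\qquad\text{or}\quad y,\sigma y\in Z .
\]
Choose $c_1$ so that $c_1/a$ is less than $c_0$ and less than every gap of $Z$. The non--exceptional sections with $|J|\ge c_1$ have their affine part in $\mathcal R_{c_1}$ and their endpoints in $Z\cup\sigma^{-1}\{0,1\}$. They form a finite set independent of $h$.

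If $|J|<c_1$, neither $J$ nor $\sigma J$ has both endpoints in $Z$. Hence each of them contains an endpoint of $I$, and any window that meets one of them contains it. Passing to a child therefore divides one of the two lengths by some $a_n$ and keeps the other. The node is growing, and the principle gives the nucleus.
\end{proof}

As an example, let $L_nt=t/\beta+e_n$, where $\beta$ is a Pisot number (integers included) and $e_n\in\mathbb Q(\beta)$. Choose an integer $m\ge1$ with all $me_n\in\mathbb Z[\beta]$. Any $h\in\mathcal H$ has the form $\beta^kt+\tau$ with $m\tau\in\mathbb Z[\beta,\beta^{-1}]$. A section has slope $\beta^j$ with $|j|\le1$, and
\[
\sigma(0)=\beta^{|u|}\tau+\beta^j\sum_ie_{v_i}\beta^{|v|+1-i}-\sum_ie_{u_i}\beta^{|u|+1-i}.
\]
For long $u$, the number $m\sigma(0)$ lies in $\mathbb Z[\beta]$, and it and all its conjugates are bounded independently of $h$. There are finitely many such numbers, so these windows have a finite nucleus, however heavily they overlap.

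\section{Rigidity of Interpolating Functions}
\label{rigid}
Let the system be $r$--regular and suppose $f\notin C^r$. We shall verify the hypothesis of Lemma \ref{short}.

By compactness there are $s\in(r-1,r)$, $q<1$ and $\ell>0$ such that $a_n^s\le|\partial_xF_n|\le q$ wherever $|x-f(t)|\le2\ell$. Choose a polynomial $Q$ with $\|f-Q\|_\infty\le\epsilon$, where $q(\ell+\epsilon)+\epsilon\le\ell$, and replace $x$ by $x-Q(t)$. The rectangle $B=I\times[-\ell,\ell]$ then contains the graph and is mapped into itself by every $W_n$. The bounds on $\partial_xF_n$ hold throughout $B$.

Let $\nu$ be a H\"older exponent of all the $\partial_xF_n$, and put $\|G\|=\|G\|_{C^r}+[\partial_xG]_\nu$. We write $G_1\equiv G_2$ if the difference is a polynomial in $t$ of degree less than $r$. The weighted estimate behind the next lemma is of the kind used for non--stationary normal forms \cite{gk}.

\begin{lemma}
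\label{lin}
The Lipschitz constant of $W_u$ on $B$ decays exponentially in $|u|$. There are a constant $M$, numbers $D_u\ge a_u^s$ and functions $\Phi_u$ on $B$ with
\begin{equation}
F_u\equiv D_u\Phi_u,\qquad\|\Phi_u\|\le M/2,\qquad|\partial_x\Phi_u|\ge2/M.
\end{equation}
If $\|G\|\le A$ and $|\partial_xG|\ge1/A$ on $W_vB$, then $G\circ W_v\equiv b\Psi$ with $b\ne0$, where $\|\Psi-\Phi_v\|\to0$ as $|v|\to\infty$, uniformly in $G$ for fixed $A$.
\end{lemma}

\begin{proof}
Consider the derivatives $\partial^\gamma=\partial_t^i\partial_x^j$ with $1\le i+j\le r$. Call $\partial^\gamma$ \emph{light}, of weight $\omega=i/s<1$, if $j=0$ and $i<r$. Otherwise call it \emph{heavy}, of weight $\omega=1$. Put $m_u=|\partial_xF_u|$, so that $a_u^s\le m_u\le q^{|u|}$. We prove
\begin{equation}
|\partial^\gamma F_u|\le Cm_u^{\omega}
\label{weights}
\end{equation}
by induction on $i+j$. The chain rule gives
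\begin{equation}
\partial^\gamma(G\circ W_u)=(\partial_xG\circ W_u)\,\partial^\gamma F_u+R_\gamma ,
\label{chain}
\end{equation}
with $R_\gamma=0$ for $\partial^\gamma=\partial_x$. In general, each term of $R_\gamma$ is a derivative of $G$ times a product of factors $a_u$ and lower--order derivatives of $F_u$. The orders of the factors add up to $\gamma$, with $a_u\le m_u^{1/s}$ counting as one $t$--derivative.

In the light case the induction hypothesis gives $|R_\gamma|\le C\|G\|m_u^{i/s}$. In the heavy case it gives
\begin{equation}
|R_\gamma|\le C\|G\|m_u^{r/s}.
\label{heavy}
\end{equation}
Indeed, a product with no heavy factor has weight $r/s$. A product with a heavy factor has a further factor, and so has weight at least $1+1/s>r/s$.

Take $G=F_n$ and $y_u=|\partial^\gamma F_u|/m_u^\omega$. Since $m_{nu}=|\partial_xF_n\circ W_u|\,m_u$, we get
\[
y_{nu}\le q^{1-\omega}y_u+C\quad\text{(light)},\qquad
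y_{nu}\le y_u+Cq^{(r/s-1)|u|}\quad\text{(heavy)}.
\]
Both recursions stay bounded, which proves (\ref{weights}).

The first--order case of (\ref{weights}) gives the decay of the Lipschitz constants. The function $\log m_u$ is a sum of the functions $\log|\partial_xF_n|$ composed with the maps $W_w$, where $w$ runs over suffixes of $u$. It is therefore $\nu$--H\"older uniformly in $u$. Hence $m_u\ge D_u/C$, where $D_u=\max_Bm_u$, and $\partial_xF_u/D_u$ is uniformly $\nu$--H\"older.

Let $\pi G$ be the Taylor polynomial of degree $r-1$ of $G(t,0)$ at $t=0$. By integration, $\|G-\pi G\|_{C^r}$ is bounded by a constant times the largest heavy derivative of $G$. So $\Phi_u=(F_u-\pi F_u)/D_u$ has the stated bounds.

Finally put $b_0=\partial_xG(W_v(0,0))$, $b=b_0D_v$ and $\Psi=(G\circ W_v-\pi(G\circ W_v))/b$. The function $E=(\partial_xG\circ W_v)/b_0-1$ tends to zero in H\"older norm. By (\ref{chain}) and (\ref{heavy}), each heavy derivative of $\Psi-\Phi_v$ equals $E\,\partial^\gamma\Phi_v+O(D_v^{r/s-1})$. Also $\partial_x(\Psi-\Phi_v)=E\,\partial_x\Phi_v$ exactly. Thus $\|\Psi-\Phi_v\|\to0$.
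\end{proof}

Let $\mathcal F$ be the set of functions $t\mapsto\Phi(t,f(t))$ with $\|\Phi\|\le M$ and $|\partial_x\Phi|\ge1/M$ on $B$. Let $\phi_u\in\mathcal F$ be the function given by $\Phi_u$. Restricting Lemma \ref{lin} to the graph gives
\begin{equation}
f\circ L_u\equiv D_u\phi_u,\qquad
\phi\circ L_v\equiv b\,(\phi_v+o(1))\quad(\phi\in\mathcal F).
\label{zoom}
\end{equation}
Here $b\neq0$ depends on $\phi$ and $v$, and the error tends to zero in $C(I)$ as $|v|\to\infty$, uniformly in $\phi$.

\begin{lemma}
\label{rough}
The closure $\overline{\mathcal F}$ in $C(I)$ is compact, and none of its elements is $C^\infty$ on any subinterval.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem the closure is compact. Each of its elements is $\Phi(t,f(t))$, with $\Phi\in C^{r-1,1}$ and $|\Phi(t,x)-\Phi(t,x')|\ge|x-x'|/M$.

Suppose such a function is smooth on an interval. The implicit function theorem, or for $r=1$ the last inequality, makes $f$ of class $C^{r-1,1}$ on some tile $L_uI$. Solving $F_u(t,f(t))=f(L_ut)$ for $f(t)$ gives $f\in C^{r-1,1}(I)$. Differentiating (\ref{fe}) $r$ times, we have almost everywhere
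\[
f^{(r)}(t)=\frac{a_n^r}{\partial_xF_n(t,f(t))}\,f^{(r)}(L_nt)+R(t),
\]
with $R$ continuous. By (\ref{reg}), the right side defines a contraction of $L^\infty(I)$ that preserves $C(I)$. Its fixed point is continuous, so $f\in C^r$, contrary to assumption.
\end{proof}

For $r=1$, compactness and (\ref{zoom}) show that the oscillation of $f$ on $L_uI$ is at least a constant times $a_u^s$, with $s<1$. So $f$ is nowhere differentiable.

The next lemma is the main step. The device of magnifying a map near the identity until it becomes a translation is familiar from Ref.~\cite{fhor}.

\begin{lemma}
\label{finite}
For each $c>0$ there are only finitely many affine maps $\sigma$ of slope in $[a,1/a]$ that satisfy a relation
\begin{equation}
\phi\circ\sigma\equiv\lambda\chi\quad\text{on }J,\qquad\phi,\chi\in\mathcal F,\quad\lambda\ne0,
\label{rel}
\end{equation}
on some interval $J\subset I\cap\sigma^{-1}I$ of length at least $c$.
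\end{lemma}

\begin{proof}
Otherwise there is a convergent sequence of distinct maps $\sigma_k$ that satisfy such relations on a common interval $J$. The maps $h_k=\sigma_{k+1}^{-1}\sigma_k$ tend to the identity and differ from it. Choose $y_k$ in the middle third of $J$ with $\epsilon_k=|h_ky_k-y_k|>0$, and fix $0<\delta<a/8$.

For large $k$, let $L_w$ be an $(\epsilon_k/\delta)$--tile at $y_k$, so that $L_wI\subset J$. The map $L_w^{-1}h_kL_w$ has slope tending to $1$, and it moves some point of $I$ by a distance in $[\delta,\delta/a]$. Along a subsequence it converges to a translation by $\tau$, with $\delta\le|\tau|\le\delta/a$.

Let $L_{w'}$ be a $(\sigma_k'a_w/4)$--tile at $\sigma_kL_w(1/2)$, and put
\[
\kappa=L_w^{-1}\sigma_k^{-1}L_{w'},\qquad
\tilde\kappa=L_w^{-1}\sigma_{k+1}^{-1}L_{w'}=(L_w^{-1}h_kL_w)\,\kappa .
\]
Then $\kappa I\subset[1/4,3/4]$ has length at least $a/4$, and $\tilde\kappa I\subset I$ for large $k$. The relations for $\sigma_k$ and $\sigma_{k+1}$, together with (\ref{zoom}), give
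\[
\phi_{w'}+o(1)\equiv\mu_k\,(\phi_w\circ\kappa+o(1)),\qquad
\phi_{w'}+o(1)\equiv\tilde\mu_k\,(\phi_w\circ\tilde\kappa+o(1))
\]
on $I$, for some scalars $\mu_k$ and $\tilde\mu_k$.

Pass to a subsequence along which $\phi_w$, $\phi_{w'}$ and $\kappa$ converge. By Lemma \ref{rough} the limit functions are not polynomials on any interval, so $\mu_k$ and $\tilde\mu_k$ have finite non--zero limits. We obtain $\varphi_\delta\in\overline{\mathcal F}$, a scalar $\mu_\delta$ and an interval $J_\delta\subset[1/4,3/4]$ of length at least $a/4$, with
\begin{equation}
\varphi_\delta(t+\tau_\delta)\equiv\mu_\delta\varphi_\delta(t)\quad\text{on }J_\delta,
\qquad\delta\le|\tau_\delta|\le\delta/a .
\end{equation}

Now let $\delta\to0$ along a sequence for which $\varphi_\delta\to\varphi\in\overline{\mathcal F}$ and every $J_\delta$ contains a fixed open interval $J'$. As distributions on $J'$,
\[
\frac{\varphi_\delta^{(r)}(\cdot+\tau_\delta)-\varphi_\delta^{(r)}}{\tau_\delta}
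=\frac{\mu_\delta-1}{\tau_\delta}\,\varphi_\delta^{(r)} .
\]
The left side converges to $\varphi^{(r+1)}$, as one sees by moving the difference quotient onto a test function. Since $\varphi^{(r)}\neq0$ on $J'$, the scalars on the right converge to some $\zeta$. Hence $\varphi^{(r+1)}=\zeta\varphi^{(r)}$, and $\varphi$ is smooth on $J'$. This contradicts Lemma \ref{rough}.
\end{proof}

We can now show that (i) implies (ii) in Theorem \ref{main}. Given $h\in\mathcal H$, compose the maps $W_n^{\pm1}$ in the same order as in $h$. Each $W_n$ is a diffeomorphism of a neighbourhood of $B$ onto its image, and takes the graph onto its part over $L_nI$. So the composite is defined on a neighbourhood of the graph over $\dom h$ and has the form $(ht,G(t,x))$. Here $G$ is $C^r$, $\partial_xG$ is non--zero and locally $\nu$--H\"older, and $f(ht)=G(t,f(t))$.

Let $\sigma=L_u^{-1}hL_v$ be a section with $v$ long. The small set $W_vB$ meets the graph over $\dom h$, so Lemma \ref{lin} applies to $G$, with $A$ depending only on $h$. On $\dom\sigma$,
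\[
D_u\,\phi_u(\sigma t)\equiv f(hL_vt)=G\circ W_v(t,f(t))\equiv b\,\Psi(t,f(t)).
\]
For all sufficiently long $v$ we have $\Psi(t,f(t))\in\mathcal F$. This is a relation (\ref{rel}) in a class $\mathcal F$ that does not depend on $h$. Lemmas \ref{finite} and \ref{short} now give a finite nucleus.

The $C^\infty$ part of Corollary \ref{smooth} follows by taking all large $r$. In the analytic case, solve (\ref{fe}) for $L_-$ near $t=0$ as $f(t)=H(t,f(a_-t))$, with $H$ holomorphic near $(0,f(0))$. Choose $m\ge1$ with $a_-^m\sup|\partial_xH|\le1/2$. Write $f=Q+t^my$, where $Q$ is now the Taylor polynomial of $f$ of degree $m-1$. Then $y$ is a bounded fixed point of
\[
y\mapsto t^{-m}\bigl[H\bigl(t,\,Q(a_-t)+a_-^mt^my(a_-t)\bigr)-Q(t)\bigr].
\]
The image of $y=0$ is holomorphic at $0$. For small $\epsilon$, the operator contracts a large ball of bounded holomorphic functions on $|t|<\epsilon$, and also the same ball of bounded functions on $(0,\epsilon)$. The two fixed points agree, so $f$ is analytic near $0$. Solving $F_u(t,f(t))=f(L_ut)$ with $L_u=L_-^k$ spreads this to all of $I$.

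\section{Construction of Interpolating Functions}
\label{construct}
Suppose now that $\mathcal S$ is a finite nucleus. We shall build $f$ from bumps placed on tiles. The difficulty is that the preimage of a tile under $L_n$ need not be a tile. We therefore also place bumps on such preimages, with weights that change slowly under the maps $L_n$.

Enlarge $\mathcal S$ to contain all sections of the identity and of the maps $L_n^{\pm1}$. Choose $\theta<1/2$ so small that every section with $a_v<\theta/a$ of a product of three elements of $\mathcal S$ lies in $\mathcal S$. Define $\eta\in(0,1)$ by $\theta^\eta=1/2$.

Let $\mathcal O$ be the orbit of $\{0,1\}$ under the countable affine group generated by the $L_n$, and let $\Omega=I\setminus\mathcal O$. A composition that is defined at a point of $\Omega$ is defined near that point, and so belongs to $\mathcal H$.

A \emph{mark} is a pair $z=(t,\rho)$ with $t\in\Omega$ and scale $\rho>0$. Put $L_nz=(L_nt,a_n\rho)$. A \emph{step} joins $z$ and $L_nz$, in either direction, and costs $\rho^\eta$. The cost of a chain of steps is the sum of their costs. The following lemma adapts the halving of word length in contracting groups \cite{nek}.

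\begin{lemma}
\label{cheap}
Let a chain of cost at most $1/2$ lead from $(t_0,\rho_0)$ to $(t_1,\rho_1)$, where $\rho_0,\rho_1\le1$, and let $h$ be the composition of its steps. Let $T_i$ be any $\rho_i$--tile at $t_i$. Then the affine map $T_1^{-1}hT_0$ agrees with an element of $\mathcal S$ defined at $T_0^{-1}t_0$.
\end{lemma}

\begin{proof}
The slope of $T_1^{-1}hT_0$ lies in $(a,1/a)$. We use induction on the number of steps. With no steps, the map is a section of the identity.

Otherwise all scales along the chain are at most $\theta$. Split the chain into a first part, a single step and a last part, where each of the two parts has cost at most $1/4$ and may be empty. Divide all scales by $\theta$. This doubles the costs and leaves the scales at most $1$. Choose tiles of the new scales at the ends of the three pieces. At the two outer ends take prefixes $T_i^*$ of $T_i$, so that $T_0=T_0^*L_v$ and $T_1=T_1^*L_u$ with $a_v<\theta/a$.

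The induction hypothesis applies to the two parts, and the single step gives a section of some $L_n^{\pm1}$. So $(T_1^*)^{-1}hT_0^*$ agrees with a product $h^*$ of three elements of $\mathcal S$ that is defined at $(T_0^*)^{-1}t_0$. The section $L_u^{-1}h^*L_v$ is the required element, by the choice of $\theta$.
\end{proof}

Fix $p\in\Omega$. Let $d(z)\in[0,\infty]$ be the infimum of the costs of chains leading to $z$ from one of the marks $(L_vp,a_v)$. Put
\begin{equation}
c(z)=\max\{0,\,1-2d(z)\},\qquad\text{so that}\qquad|c(L_nz)-c(z)|\le2\rho^\eta .
\label{slow}
\end{equation}
Let $\mathcal V$ be the set of marks with $c(z)>0$. These all have $\rho\le1$. Apply Lemma \ref{cheap} with $T_0=L_v$. For every $z=(t,\rho)\in\mathcal V$ and every $\rho$--tile $T$ at $t$, we get
\begin{equation}
t=T\sigma p,\qquad\rho=T'\sigma'\qquad\text{for some }\sigma\in\mathcal S .
\label{discrete}
\end{equation}
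In particular, only finitely many marks of $\mathcal V$ exceed any given scale.

Regard the elements of $\mathcal S$ as affine maps of $\mathbb R$. The finite sets $Y=\{\sigma p:\sigma\in\mathcal S\}$ and $Z_1=\{\sigma0,\sigma1:\sigma\in\mathcal S\}$ are disjoint, because $Z_1\subset\mathcal O$. Choose $0<\delta<a\operatorname{dist}(Y,Z_1)$, and put $J_z=[t-\delta\rho,t+\delta\rho]$.

For $z\in\mathcal V$, \emph{the interval $J_z$ contains no endpoint of any $\rho$--tile}. Indeed, by (\ref{discrete}), $T^{-1}J_z$ misses $Z_1$, so $J_z$ lies in the interior of $TI$. If a $\rho$--tile $\tilde T$ had an endpoint $e\in J_z$, then $T^{-1}\tilde T$ would be a section of the identity. This would put $T^{-1}e$ in $Z_1$, a contradiction. Two consequences follow.
\begin{itemize}
\item If $\rho<1$, then $J_z$ is contained in, or disjoint from, each window. This is because the ends of $L_nI$ are ends of $\rho$--tiles of the form $L_nL_\pm^k$.
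\item A point $y\in I$ lies in a bounded number of the $J_z$ with $2^{-k-1}<\rho\le2^{-k}$, uniformly in $y$ and $k$. For if $y\in J_z$, the $\rho$--tile taken from a fixed coding of $y$ contains $J_z$. There are boundedly many such tiles, and (\ref{discrete}) applies to them.
\end{itemize}

Take a smooth $\psi\ge0$ supported in $[-1,1]$ with $\psi(0)=1$, and take $r-\eta<\alpha<r$. Define
\begin{equation}
f=\sum_{z\in\mathcal V}c(z)\,\psi_z,\qquad
\psi_z(y)=\rho^\alpha\,\psi\!\left(\frac{y-t}{\delta\rho}\right).
\label{series}
\end{equation}
By the second consequence, this series and its first $r-1$ derivatives converge uniformly. Since $\psi_{L_nz}\circ L_n=a_n^\alpha\psi_z$, the first consequence gives
\begin{equation}
P_n:=f\circ L_n-a_n^\alpha f=a_n^\alpha\sum_z\bigl(c(L_nz)-c(z)\bigr)\psi_z+\text{a finite sum of smooth functions}.
\end{equation}
By (\ref{slow}), the terms of scale about $2^{-k}$ contribute $O(2^{-k(\alpha+\eta-r)})$ to the $C^r$ norm. Hence $P_n\in C^r(I)$, and we extend it to a $C^r$ function on $\mathbb R$. The system $F_n=a_n^\alpha x+P_n(t)$ is $r$--regular, and its attractor is the graph of $f$.

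No $J_z$ contains $0$, so $f$ and its first $r-1$ derivatives vanish there. If $f$ were $C^r$, we would have $f(y)=O(y^r)$. But all terms of (\ref{series}) are non--negative and $c(a_-^kp,a_-^k)=1$, so $f(a_-^kp)\ge a_-^{k\alpha}$ for every $k$. Thus $f\notin C^r$.

Adding a polynomial to $f$ changes each $P_n$ by a polynomial, so $f$ can be made to fit any finite data. This completes the proof of Theorem \ref{main}.

\section{Quadratic and Higher Order Schemes}
\label{higher}
We return to the scheme (\ref{scheme}), with $2\le K<N$ and any data. Throughout this section the $g_n$ are $C^\infty$, with $0<|g_n'|<1$ on the range of the interpolating function.

\begin{theorem}
\label{kth}
(a) For equally spaced nodes, the scheme can have an interpolating function that is not $C^\infty$ if and only if $K$ divides $N$. When $K$ divides $N$, the data $t_i=x_i=i$ and the choice
\begin{equation}
g_n(x)=g(x)=\tfrac34x+\tfrac1{50}\sin2\pi x
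\label{example}
\end{equation}
give a nowhere differentiable one.

(b) For equally spaced nodes and affine $g_n$, every interpolating function is a polynomial of degree at most $K+1$.

(c) If $t_0=0$, $t_N=1$ and the other nodes are algebraically independent over $\mathbb Q$, every interpolating function is $C^\infty$. In particular, this holds for Lebesgue--almost every choice of nodes.
\end{theorem}

\begin{proof}
In (a) and (b) we work on $[0,N]$ and relabel the maps as $L_nt=n+t/\beta$, where $\beta=N/K$ and $0\le n\le N-K$.

(a) Suppose $\beta$ has denominator $l>1$ in lowest terms. A point of $(1,K)$ that is not an endpoint of any tile has a coding $u$ starting with $0$ and a coding $v$ starting with $1$. Their prefixes of length $k$ give a section of the identity, namely translation by
\[
\sum_{j=1}^k(v_j-u_j)\beta^{k+1-j}.
\]
This is a monic integer polynomial of degree $k$ in $\beta$, so its denominator is exactly $l^k$. These sections are all distinct. There is no finite nucleus, and Corollary \ref{smooth} applies.

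Suppose next that $\beta$ is an integer, and take (\ref{example}), for which $0.6<g'<0.9$. By the contraction principle there is a continuous function $\xi$ of period $1$ with
\[
\xi(t)=\tfrac34\xi(\beta t)+\tfrac1{50}\sin2\pi\bigl(\beta t+\xi(\beta t)\bigr).
\]
It has period $1/\beta$, and $\xi(0)=0$. The function $f(t)=t+\xi(t)$ satisfies
\begin{equation}
f(n+t/\beta)=n+\bigl(\tfrac1\beta-\tfrac34\bigr)t+g(f(t)).
\label{exfe}
\end{equation}
The corresponding maps send the data point $(j\beta,j\beta)$ to $(n+j,n+j)$ for $0\le j\le K$. These are the conditions imposed in Ref.~\cite{kl}, so (\ref{exfe}) is the scheme for the stated data. The system is $1$--regular, and by Theorem \ref{main} it is enough to show $f\notin C^1$.

If $f\in C^1$, then $f'(t/\beta)=1-\frac34\beta+\beta g'(f(t))f'(t)$. At $t=0$ this gives $f'(0)>0$. Put $\Delta(t)=f'(t)-f'(0)$. Then
\[
\Delta(t/\beta)=\beta g'(f(t))\,\Delta(t)-\beta f'(0)\bigl[g'(0)-g'(f(t))\bigr].
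\]
The bracket is non--negative. It is positive at $t=1/\beta$, where $f(t)=1/\beta$ and $\Delta(t)=0$. So $\Delta(\beta^{-2})<0$. Since $\beta g'>1.2$, it follows that $\Delta(\beta^{-k})\to-\infty$, which contradicts the continuity of $f'$.

(b) Let $d_n$ be the slope of $g_n$. The distribution $\mu=f^{(K+1)}$ on $(0,N)$ satisfies $\mu\circ L_n=\beta^{K+1}d_n\mu$. We must show that $\mu$ is constant.

If $\beta$ is not an integer, $\mu$ is analytic by Corollary \ref{smooth}. The equations for the first and last maps make it a monomial both in $t$ and in $t-N$, so it is constant.

Let $\beta$ be an integer and $\mu\ne0$. Then $\mu$ vanishes on no interval, because every interval contains a tile. On $(n,n+K)$, for $0\le n<N-K$, we have $\mu(t+1)=(d_{n+1}/d_n)\mu(t)$. Consecutive intervals overlap, so the ratios have a common value $\zeta$. From $L_0(t+\beta)=L_1t$ we also get $\mu(t+\beta)=\zeta\mu(t)$. Hence $\zeta^\beta=\zeta$, and $\zeta=\pm1$.

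Extend $\mu$ to $\mathbb R$ by $\mu(t+1)=\zeta\mu(t)$. The equation $\mu(t/\beta)=\beta^{K+1}d_0\mu(t)$ persists, because translation by $\beta$ multiplies both sides by $\zeta$. So $\mu$ has all the periods $2/\beta^k$, and it is constant.

(c) Suppose there is a finite nucleus. By Lemma \ref{short}, whose hypothesis then holds, $t_1$ has finitely many pullbacks. It therefore has an eventually periodic coding by any subfamily of windows that covers $I$, and the first window may be any member containing $t_1$. Thus $t_1=L_u(y)$, where $y$ is the fixed point of some $L_w$.

If $N\ge K+2$, omit the window $[t_1,t_{K+1}]$. The others cover $I$ and do not involve $t_1$. So $t_1\in\mathbb Q(t_2,\ldots,t_{N-1})$, a contradiction.

If $N=K+1$, the windows are $[0,t_K]$ and $[t_1,1]$. Let $u$ begin with the first. By independence, $t_1=L_u(y)$ is an identity of rational functions in $t_1$ and $t_K$. It fails at $t_K=1/3$, $t_1=2/3$, where the right side is at most $1/3$. So there is no finite nucleus, and Corollary \ref{smooth} applies.
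\end{proof}

\section{Conclusions}
\label{end}
Whether a family of overlapping windows can carry a non--smooth interpolating function is decided by the windows alone, through the existence of a finite nucleus. For the $K^{\rm th}$--order scheme on equally spaced nodes the criterion reduces to $K\mid N$. The non--linear term proposed in Ref.~\cite{kl} is then essential, since affine terms produce only polynomials.

The results have three limits. First, $\partial_xF_n$ is assumed not to vanish on the graph, and this cannot simply be dropped. The function $|t-1/2|$ satisfies (\ref{fe}) with $F_n=P_n(t)+x^2/2$ and quadratic $P_n$ on every window whose interior avoids $1/2$, and with $F_n=a_nx$ on a window centred at $1/2$. Such a family may contain $t/2$ and $t/3$, and then it fails weak separation. Second, the $P_n$ constructed in Section \ref{construct} are only $C^r$. We have not classified the unequally spaced nodes for which they can be taken to be polynomials. Third, we have not decided whether weak separation alone implies a finite nucleus.

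\end{document}
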